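# Digital Quantum Simulation of Many-Excitation Cavity Quantum Electrodynamics: Nearly Optimal Circuits from Coherent Mean-Field Subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum circuits of size linear in the number of emitters $N$ have been used to simulate the open Tavis-Cummings model, but only for one excitation and identical, lossless emitters. We remove these restrictions while keeping the size nearly linear. Our algorithm treats many excitations, entangled initial states, a driven lossy cavity, and emitters with individual couplings, detunings and decoherence rates. For an evolution time $\tau$, measured in units set by the fastest rate, it uses $N\tau$ gates in depth $\tau$, up to factors polylogarithmic in size, time, photon number and inverse error. The circuit estimates the mean field coherently, simulates the fluctuations around it, and then erases the estimate. For time-dependent parameters, we prove that the gate count is optimal in the worst case up to these factors. The results are analytical and concern fault-tolerant processors.

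## I. Introduction

A natural goal for quantum simulation [1] is a cost proportional to the size of the simulated system and the time for which it evolves. Up to logarithms, this was reached for lattice Hamiltonians by Haah *et al.* [2], and very recently for lattice Lindbladians [3–5]. These algorithms rely on the finite speed at which information crosses a lattice.

Cavity quantum electrodynamics (CQED) lacks this structure. In the Tavis-Cummings model [6], all $N$ emitters communicate through one optical mode. The Q-MARINA algorithm [7] nevertheless needs only $2N+1$ gates, and Rubin *et al.* [8] ran it accurately for $N=3$ on trapped ion and superconducting processors. It is confined to a single excitation and identical lossless emitters, a case which is also easy classically. Rubin *et al.* suggested that features specific to CQED might reduce the cost of more general simulations.

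The general methods developed so far are more expensive. Sims *et al.* [9] treat inhomogeneous emitters and up to three photons with $O(N^2)$ or $O(N^3)$ gates, and their step count grows as $t^2/\epsilon$ for time $t$ and error $\epsilon$. Sarkar *et al.* [10] treat cavity arrays with a first-order method for the dissipation. Block-encoding algorithms [11], including the query-optimal ones [12], cost $\tilde O(N^2\tau)$ gates when applied directly, since the generator norm and the cost of a query both grow as $N$. Here $\tau$ is the dimensionless time defined below, and $\tilde O$ hides polylogarithms. The commutator bounds of Wang *et al.* [13] give $\tilde O(N^{3/2}\tau^{3/2}\epsilon^{-1/2})$, even if one grants the cavity the scaling proved there for bounded local interactions. Extrapolation removes the last factor for expectation values. High-order product formulas [14] do not apply directly to dissipative generators, and their known overheads exceed any polylogarithm.

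In this work we reach $\tilde O(N\tau)$. The extensive part of the cavity-emitter interaction is a mean field, under which the emitters evolve independently, and we show that the remainder has only polylogarithmic strength. Expansions around a classical trajectory [15], moving bases in trajectory numerics [16], and gentle measurements of collective observables [17] are established ideas. We also use interaction-picture simulation [18], oblivious amplitude amplification [19], and compressed jump records [11]. The obstacle is that the state may be a superposition of very different mean fields. A leftover estimate of the field would decohere it, a problem familiar from phase estimation [20]. Our main contributions are a way to erase the estimate and a fluctuation bound valid for entangled states and dissipative emitters.

## II. Tavis-Cummings algorithm

### A. Model and result

In the frame of the drive, with $\hbar=1$ and real parameters, the Hamiltonian and master equation are

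$$
H=\Delta_c a^\dagger a+E(a+a^\dagger)+\sum_{j=1}^N\Big[\tfrac12\Delta_j\sigma_j^z+g_j(\sigma_j^+a+a^\dagger\sigma_j^-)\Big],\tag{1}
$$

$$
\dot\rho=-i[H,\rho]+\frac\kappa2\mathcal D_a(\rho)+\sum_{j=1}^N\sum_{\ell\in\{-,+,z\}}\frac{\gamma_{j\ell}}2\mathcal D_{\sigma_j^\ell}(\rho),\tag{2}
$$

where $\mathcal D_J(\rho)=2J\rho J^\dagger-\{J^\dagger J,\rho\}$. Fix a photon number $M\ge\max(N,2)$ and a rate

$$
\Lambda\ge|\Delta_c|,\ \kappa,\ |E|/\sqrt M,\ |\Delta_j|,\ \gamma_{j\ell},\ \sqrt M|g_j|.\tag{3}
$$

For $M=N$ and equal couplings, the last entry is the collective Rabi rate $\sqrt N g$. The evolution consists of $\tau$ windows of length at most $1/\Lambda$, and the parameters may change between windows. For a static system, $\tau=\lceil\Lambda t\rceil$. We set $\Lambda=1$ from here on.

Circuits consist of one- and two-qubit gates and resets, with all-to-all connectivity. Each emitter is one qubit, and the photon number is stored in binary.

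**Theorem.** *Let $0<\epsilon\le1/2$ and $L=\ln(M\tau/\epsilon)$.*

*(a) There is an efficiently constructible circuit with $N\tau\,\mathrm{poly}(L)$ gates, depth $\tau\,\mathrm{poly}(L)$ and $N\,\mathrm{poly}(L)$ qubits with the following property. For every input, possibly entangled with an external system, its output is within trace distance $\epsilon+\tau\sqrt p\,\mathrm{poly}(L)$ of the solution of Eq. (2). Here $p$ is the largest probability, during the exact evolution, of finding more than $M$ photons.*

*(b) If $\tau\ge30$ and $M\ge10^4N^2\tau^2$, some choices of the window parameters require $\Omega(N\tau/\log M)$ gates to reach error $1/10$ on all inputs with $p=0$.*

Without drive or pumping, $p=0$ for every input with at most $M$ excitations. Thus $M=N$ covers an empty cavity with *any* emitter state, including full inversion. If the single-emitter couplings and rates are instead held fixed as $N$ grows, this case costs $\tilde O(N^{3/2}t)$ gates.

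### B. Collective variables

Collect the parameters of emitter $j$ in $\nu_j=(\sqrt Mg_j,\Delta_j,\gamma_{j-},\gamma_{j+},\gamma_{jz})\in[-1,1]^5$. We track the quadratures $X_1=(a+a^\dagger)/2$ and $X_2=(a-a^\dagger)/2i$, together with

$$
X_k=\frac1{\sqrt M}\sum_jx_{kj},\qquad x_{kj}=2^{-|\mu|}\nu_j^{\mu}\sigma_j^u\qquad(k\ge3).\tag{4}
$$

The index $k$ runs over $u\in\{x,y,z\}$ and all monomials $\nu^\mu$ of degree $|\mu|\le d=\lceil\log_2M\rceil$. There are $K=O(L^5)$ variables in all. We order them so that $S\equiv\sum_jg_j\sigma_j^-=X_3-iX_4$.

We measure the variables in turn with Gaussian pointers. With $f(x)=\pi^{-1/4}e^{-x^2/2}$, the Kraus operator for outcome $z\in\mathbb R^K$ is

$$
G_z=f(X_K-z_K)\cdots f(X_1-z_1).\tag{5}
$$

Rounding $z$ to $y\in\mathbb Z^K$ gives the measurement operators $\Pi_y=\int_{|z-y|\le1/2}G_z^\dagger G_z\,dz$, which sum to the identity. Throughout, $|\cdot|$ is the maximum norm on $K$-component vectors. Since $\|G_z\|\le1$, any bounded operator $B$ satisfies

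$$
\|B\Pi_y\|\le\sup_{|z-y|\le1/2}\|BG_z^\dagger\|.\tag{6}
$$

The algorithm uses the parameters

$$
q=\lceil c_0KL\rceil,\qquad w=6q,\qquad W=Kw,\qquad R=48qW,\tag{7}
$$

all of size $\mathrm{poly}(L)$. Each window is divided into $100R^2$ steps of length $h\le1/(100R^2)$.

The letter $C$ denotes absolute constants independent of $c_0$. We call an error *negligible* if it is at most $\exp[CK(L+\ln q)-q]$. For a large enough constant $c_0$, such errors are below $e^{-q/2}$.

### C. Structure of a step

We retain the emission record until the end of each step. For a system with jump operators $J_\ell$ and no-jump propagator $\Phi$, the amplitude of a record $(t_1,\ell_1),\dots,(t_n,\ell_n)$ in the interval $(s,t]$ is

$$
\Phi(t,t_n)J_{\ell_n}\Phi(t_n,t_{n-1})\cdots J_{\ell_1}\Phi(t_1,s).\tag{8}
$$

These amplitudes define an isometry from the system to the system and record. Tracing out the record solves the master equation [21]. Let $U$ be this isometry for one step of Eq. (2), and let $P$ project onto at most $M$ photons.

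We say that a circuit has *block* $B$ if preparing and projecting its work qubits in $|0\rangle$ leaves the operator $B$. Let $Q$ and $Q'$ be the cubes in $\mathbb Z^K$ centered at zero with radii $W$ and $W+w$. One step proceeds as follows:

1. Prepare a register in the uniform superposition over $Q$.
2. Run the measurement (5) coherently, add its outcome $y$ to the register, and reverse the measurement. The register now holds a *reference point* $m$.
3. Controlled on $m$, apply a block proportional to an operator $\hat U_m$, which reproduces $U$ on states whose collective variables are near $m$.
4. Measure coherently again, with outcome $y'$. Subtract from the register the point $\Psi(y')$ obtained by running the mean-field equations backward from $y'$, and reverse the measurement.
5. Undo the preparation of the uniform superposition over $Q'$.
6. Apply one round of oblivious amplitude amplification to steps 1–5, and reset the record and work qubits.

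Section III shows that steps 1–5 have block $UP$ up to a known constant and a negligible error. Section IV compiles them into gates.

## III. Control of algorithmic errors

### A. The mean-field frame

In a classical cavity field $\alpha=m_1+im_2$, the Heisenberg generator of emitter $j$ gives the Bloch equations

$$
\dot{\boldsymbol\sigma}_j=\boldsymbol\Omega_j\times\boldsymbol\sigma_j-\mathrm{diag}(\Gamma_{j\perp},\Gamma_{j\perp},\Gamma_{j\parallel})\boldsymbol\sigma_j+(\gamma_{j+}-\gamma_{j-})\hat{\mathbf z}.\tag{9}
$$

Here $\boldsymbol\Omega_j=(2g_jm_1,-2g_jm_2,\Delta_j)$, $\Gamma_{j\parallel}=\gamma_{j+}+\gamma_{j-}$ and $\Gamma_{j\perp}=\Gamma_{j\parallel}/2+2\gamma_{jz}$. Every coefficient is linear in $\nu_j$, so Eq. (9) raises the degree of a monomial by one. Terms of degree $d+1$ carry a factor $2^{-d}\le1/M$. Hence, for $|\alpha|=O(W\sqrt M)$,

$$
\dot x_{kj}=\sum_{l\ge3}A_{kl}(\alpha)x_{lj}+v_{kj}+O(W/M).\tag{10}
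$$

The $v_{kj}$ are scalars of size $O(1)$. The real matrix $A$ is independent of $j$, is affine in $(m_1,m_2)/\sqrt M$, and has absolute row sums $O(W)$.

We define the mean-field equations $\dot m=F(m)$ by

$$
\begin{aligned}
F_1+iF_2&=-(i\Delta_c+\kappa/2)\alpha-i(E+m_3-im_4),\\
F_k&=\sum_{l\ge3}A_{kl}(\alpha)m_l+M^{-1/2}\sum_jv_{kj}\qquad(k\ge3).
\end{aligned}\tag{11}
$$

The map $F$ is a quadratic polynomial. On the complex region $|m|\le8W\sqrt M$, it is bounded by $CW^2\sqrt M$ and has Lipschitz constant $CW$. A solution starting in $|m|\le6W\sqrt M$ is therefore analytic, and stays in the larger region, for complex times $|t|\le1/(CW)$. This radius is much larger than $h$.

Consequently, for each reference point with $|m|\le4W\sqrt M$, a Taylor polynomial of degree $O(\log MW)$ gives a real curve $m(t)$ satisfying

$$
m(0)=m,\qquad \delta(t)\equiv\dot m(t)-F(m(t)),\qquad|\delta(t)|\le1\quad\text{on }[0,h].\tag{12}
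$$

For larger reference points we set $\hat U_m=0$. Similarly, for $|y'|\le6W\sqrt M$, let $\Psi(y')$ be a computed integer point within distance 1 of the solution at time $-h$ that starts at $y'$. Elsewhere set $\Psi=0$.

Now displace the cavity by $\alpha(t)=m_1(t)+im_2(t)$. In this frame the fluctuation operators are $Y_{1,2}=X_{1,2}$ and $Y_k(t)=X_k-m_k(t)$ for $k\ge3$. Appendix A derives the exact identity

$$
U=e^{-i\theta}D(\alpha(h))\,D_{\rm rec}\,\tilde U\,D(\alpha(0))^\dagger.\tag{13}
$$

Here $D$ is the cavity displacement operator, $D_{\rm rec}$ displaces the emitted field by $\sqrt\kappa\,\alpha(t)$, and $\theta$ is an explicit phase. The isometry $\tilde U$ has the original jump operators and the Hamiltonian $H_0+V$, where

$$
\begin{aligned}
H_0&=\Delta_ca^\dagger a+\sum_j\big[\tfrac12\Delta_j\sigma_j^z+g_j(\alpha\sigma_j^++\alpha^*\sigma_j^-)\big],\\
V&=2Y_1(Y_3+\delta_2)-2Y_2(Y_4+\delta_1).
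\end{aligned}\tag{14}
$$

No mean-field approximation has been made, since the defect $\delta$ is kept in $V$. Let $U_0(t,s)$ be the isometry obtained by omitting $V$. It is a tensor product over the cavity and the $N$ emitters, each with its own record.

### B. Size of the fluctuations

For times $0\le t_1\le\dots\le t_n\le h$, arbitrary indices $k_i$, and complex $\lambda_i$ with $\|\lambda\|_1\le2$, define

$$
Z(\lambda)=e^{\lambda_nY_{k_n}(t_n)}U_0(t_n,t_{n-1})\cdots e^{\lambda_1Y_{k_1}(t_1)}U_0(t_1,0)\,D(\alpha(0))^\dagger G_z^\dagger.
$$

Our central estimate, proved in Appendix B, is

$$
\|Z(\lambda)\|\le\exp\big(CK+2\|\lambda\|_1|z-m|\big).\tag{15}
$$

This is an operator norm bound, so it holds for all input states.

Differentiating $Z$ once in each $\lambda_i$ at zero replaces the exponentials by the operators $Y_{k_i}(t_i)$. We call the result a *word* of length $n$. If $|z-m|\le2W$, Cauchy's inequality with radii $1/(2nW)$ gives

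$$
\|\text{word of length }n\|\le e^{CK}(2nW)^n\le e^{CK}(R/6)^n\qquad(n\le4q).\tag{16}
$$

If $|z-m|\le1$, the same bound holds when the word is continued to time $h$ and multiplied by $e^{\pm Y_k(h)}$. To see this, hold one additional $\lambda$ at $\pm1$.

When all $t_i=0$, the proof of Eq. (15) needs no trajectory and allows $m=z$. Thus, for every $z\in\mathbb R^K$,

$$
\|G_ze^{\pm(X_k-z_k)}\|\le e^{CK}.\tag{17}
$$

### C. Truncation

Let $U_m$ be the right side of Eq. (13) with $\tilde U$ replaced by the Dyson sum

$$
\sum_{n<q}(-i)^n\!\!\int_{0\le t_1\le\dots\le t_n\le h}\!\!U_0(h,t_n)V(t_n)U_0(t_n,t_{n-1})\cdots V(t_1)U_0(t_1,0)\,d^nt.\tag{18}
$$

By Duhamel's formula, the remainder is the $n=q$ term with its leftmost $U_0$ replaced by the full isometry. Each $V$ has four terms of degree at most two, with coefficients of modulus at most 2. For $|z-m|\le2W$, Eq. (16) therefore gives

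$$
\|(U-U_m)G_z^\dagger\|\le e^{CK}(8R^2h)^q/q!\le e^{CK-q}.\tag{19}
$$

Next we replace the fluctuation operators by operators of norm at most $R$. Let $P_R$ project onto $aa^\dagger\le R^2$, and put $\hat Y_{1,2}=Y_{1,2}P_R$. Obtain $\hat Y_{3,4}$ by clipping the eigenvalues of $Y_{3,4}$ to $[-R,R]$. We define $\hat U_m$ by making these replacements in Eq. (18) and inserting $P_R$ at its right end.

The spectral theorem gives, for any vector $\phi$,

$$
\begin{aligned}
\|(Y_{3,4}-\hat Y_{3,4})\phi\|&\le R^{1-2q}\|Y_{3,4}^{2q}\phi\|,\\
\|(Y_{1,2}-\hat Y_{1,2})\phi\|&\le R^{1-2q}\|(aa^\dagger)^q\phi\|,\\
\|(1-P_R)\phi\|&\le R^{-2q}\|(aa^\dagger)^q\phi\|.
\end{aligned}\tag{20}
$$

Since $a=Y_1+iY_2$, the operator $(aa^\dagger)^q$ is a sum of $4^q$ products of $2q$ fluctuation operators. Suppose $\phi$ is a word of length $n'\le2q$ applied to a unit vector. By Eq. (16), the first two lines of Eq. (20) are then at most

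$$
R^{1-2q}4^qe^{CK}(R/6)^{n'+2q}\le R^{n'+1}e^{CK-q},
$$

and the third is at most $R^{n'}e^{CK-q}$.

Make the replacements one at a time from left to right. The factors to the left of the one being replaced are then isometries or have norm at most $R$, while those to its right form a word. Summing the errors gives

$$
\|(U_m-\hat U_m)G_z^\dagger\|\le e^{CK-q}\sum_n(2n+1)\frac{(8R^2h)^n}{n!}.\tag{21}
$$

Equations (6), (19) and (21) show that $(U-\hat U_m)\Pi_y$ is negligible whenever $m-y\in Q$ and $|m|\le4W\sqrt M$.

### D. Erasure of the reference point

Step 3 will have block $e^{-8R^2h}\hat U_m$. On inputs in the range of $P$, steps 1–5 then have block

$$
B=\frac{e^{-8R^2h}}{\sqrt{|Q||Q'|}}\sum_{r\in Q}\sum_y\Pi'(y+r)\,\hat U_{y+r}\,\Pi_yP,
\qquad
\Pi'(m)=\!\!\sum_{y':\,m-\Psi(y')\in Q'}\!\!\Pi_{y'}.\tag{22}
$$

Here $|Q|$ and $|Q'|$ are cardinalities. We show that for each $r$, the sum over $y$ is $UP$ up to a negligible error. Note that $0\le\Pi'\le1$ and $\|\hat U_m\|\le e^{0.08}$.

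First, large outcomes can be dropped. We have $\|X_k\|\le\sqrt M$ for $k\ge3$ and $\|X_{1,2}^nP\|\le(M+n)^{n/2}$. Both imply $\|e^{\pm X_k}P\|\le Ce^{2\sqrt M}$. Equation (17), with the best choice of $k$ and sign, then gives $\|G_zP\|\le e^{CK+2\sqrt M-|z|}$. Integrating,

$$
\sum_{|y|>2\sqrt M+w}\|\Pi_yP\|\le e^{CK-w}K!\,(2\sqrt M+w)^K,\tag{23}
$$

which is negligible. At most $e^{CK(L+\ln q)}$ outcomes remain, so a negligible error for each of them suffices. They all satisfy $|y+r|\le4W\sqrt M$, and Sec. III C lets us replace $\hat U_{y+r}$ by $U$.

It remains to remove $\Pi'$. Let $y(t)$ be the curve (12) starting at $y$. Suppose the second measurement has an unrounded outcome $z'$ with $|z'-y(h)|\le w/3$. The backward flow has Lipschitz constant $e^{CWh}\le2$, so

$$
|\Psi(y')-y|\le2(w/3+\tfrac12+h)+1\le w.
$$

Then $y+r-\Psi(y')\in Q'$ for every $r\in Q$. It follows that

$$
\|(1-\Pi'(y+r))\phi\|^2\le\int_{|z'-y(h)|>w/3}\|G_{z'}\phi\|^2\,dz'.\tag{24}
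$$

Take $\phi=U_yG_z^\dagger\psi$, with $|z-y|\le1/2$ and $\|\psi\|=1$. Applying the extension of Eq. (16) to each term of Eq. (18) gives $\|e^{\pm(X_k-y_k(h))}\phi\|\le e^{CK}$ for all $k$. With Eq. (17), this implies

$$
\|G_{z'}\phi\|\le e^{CK-|z'-y(h)|}.
$$

The integral in Eq. (24) is thus at most $e^{CK-2q}2^KK!$, whose square root is negligible. By Eqs. (6) and (19), $(1-\Pi'(y+r))U\Pi_y$ is negligible too.

The inner sum in Eq. (22) has become $\sum_yU\Pi_yP=UP$, where Eq. (23) restores the large outcomes. Up to a negligible error, therefore,

$$
B=e^{-8R^2h}\sqrt{|Q|/|Q'|}\;UP.\tag{25}
$$

Because $W=Kw$, we have $|Q'|/|Q|\le(1+1/K)^K\le e$. The prefactor is known, is independent of the input, and is at least $e^{-0.58}>1/2$.

## IV. Implementation on a digital quantum processor

### A. Circuit compilations

We implement each operation with negligible error. Arithmetic uses $\mathrm{poly}(q)$ bits. Times and pointer values lie on grids of spacing $\zeta=e^{-\Theta(q)}$, with a sufficiently large constant in the exponent. Control data are copied to the emitters by binary trees, and sums over emitters are computed by adder trees. The $N$ emitter circuits therefore run in parallel.

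*Displacements.* We use the quantum Hermite transform of Jain *et al.* [22]. For cutoff $n$ and error $\eta$, it coherently maps the first $n$ number states to the corresponding Hermite functions, sampled on a uniform grid of $\mathrm{poly}(n/\eta)$ points. It takes $O(\log^3(n/\eta)\log(1/\eta))$ gates.

Conjugating a diagonal phase by this transform implements $e^{i\xi X_1}$. Conjugating further by $i^{a^\dagger a}$ gives $e^{i\xi X_2}$, and hence every displacement. All amplitudes we use are $\mathrm{poly}(M,q)$. The coefficients $\langle k|D(\beta)|n\rangle$ decay exponentially in $k$ once $k\ge C(n+|\beta|^2)$, and Hermite functions are bounded by 1. A cutoff $\mathrm{poly}(M,q)$ thus makes the omitted tails negligible, also on the grid. A controlled displacement costs $\mathrm{poly}(L)$ gates.

*Measurements.* Prepare a pointer with wavefunction $f(\xi)$, truncated to $|\xi|\le q$, by the method of Ref. [23]. Apply $e^{i\xi X_k}$ and Fourier transform the pointer. The amplitude at $z_k$ is $f(X_k-z_k)$. The coupling is a displacement for $k\le2$ and a product of $N$ controlled single-qubit rotations otherwise.

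*Uncoupled evolution.* Consider one factor of $U_0(t,s)$. It acts on an emitter or, because of $P_R$, on a cavity with at most $R^2$ photons. In either case it has at most three jump operators, each of norm at most $R$. We store its record as a sorted list of occupied time bins and channel labels.

Prepare the superposition of lists in which each bin of $(s,t]$ is independently empty or carries one jump, with relative amplitude $R\sqrt\zeta$ per channel. The gaps between jumps are geometrically distributed, so this state can be prepared one entry at a time [23]. Lists longer than $q$ have total norm $O((3R^2h)^{q/2})$ and are dropped. A list with $n$ jumps has amplitude $\mathcal N(R\sqrt\zeta)^n$, where $\mathcal N\ge e^{-3R^2h/2}$ is known.

Controlled on the list, compute the matrix (8), apply it as a block after dividing by $R^n$, and uncompute. This matrix is a contraction of dimension at most $R^2+1$. Its entries are efficiently computable because $\Phi$ solves a linear equation with polynomial coefficients over a short time.

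The resulting block is $\mathcal N$ times a step-function approximation of the desired isometry. Equation (8) is Lipschitz in the jump times, and records with two jumps in one bin have weight $O(R^2\zeta)$. The discretization error is therefore $\mathrm{poly}(R)\sqrt\zeta$. We reduce $\mathcal N$ to $1/2$ with an ancilla rotation and amplify as in Eq. (26) below. Each factor is amplified *separately*, so no loss of amplitude accumulates over the $N$ emitters.

*Dyson sum.* Each $\hat Y_{1,2}/R$ is a contraction of dimension $\mathrm{poly}(L)$. Each $\hat Y_{3,4}/R$ is diagonal in a product basis, with eigenvalues given by an adder tree. A linear combination gives the clipped interaction as a block with normalization $8R^2$.

We combine the terms of Eq. (18) as in Refs. [18, 19]. Prepare $n$ with weight $(8R^2h)^n/n!$, prepare and sort $n$ uniform times, apply the factors, and undo the preparation. Before this last operation, concatenate the lists from successive time intervals. Concatenation is reversible given the $t_i$, and it leaves each record in a form independent of $m$, $n$ and the $t_i$. Moving one $t_i$ by $\zeta$ changes the integrand, divided by $(8R^2)^n$, by at most $\mathrm{poly}(M,R)\sqrt\zeta$. We obtain the clipped sum with normalization $e^{8R^2h}$.

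*Displacement of the record.* The emitted field may contain many photons, so we do not write them into the list. Since $\alpha(t)$ is a polynomial, $D_{\rm rec}$ displaces only $O(\log MW)$ fixed modes, namely the normalized Legendre polynomials $u_l$ on $[0,h]$. We swap each of these modes into a fresh oscillator $o_l$ and displace that oscillator instead. The swaps act only on the record and do not depend on $m$. They can be absorbed into $U$ without changing the channel or any estimate in Sec. III.

The swap is $\exp[\frac\pi2(o_l^\dagger B_l-B_l^\dagger o_l)]$, where $B_l$ annihilates a photon in mode $u_l$. We perform all swaps before displacing, when at most $q^2$ photons are present. To apply $B_l$, choose one of the $q^2$ list positions in uniform superposition and extract its entry. If that entry occurs $n$ times, undo the uniform superposition over those $n$ positions. This supplies the bosonic factor $\sqrt n/q$. Projecting the extracted entry onto the discretized $u_l$ gives the block $B_l/q$. Hamiltonian simulation of a block with normalization $\mathrm{poly}(q)$, for constant time and error $e^{-q}$, takes $\mathrm{poly}(q)$ calls [24].

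Together with the arithmetic for $m(t)$, $\theta$ and $\Psi$, these circuits implement steps 1–5 with $N\,\mathrm{poly}(L)$ gates in depth $\mathrm{poly}(L)$.

### B. Analysis

An ancilla rotation reduces the prefactor in Eq. (25) to $1/2$, so that $\|B-UP/2\|\le\eta$ with $\eta$ negligible. Oblivious amplitude amplification [19, 24] uses the circuit twice, its inverse once, and two reflections. One reflection is about zero work qubits. The other also requires an empty record and at most $M$ photons. The new block is

$$
3B-4BB^\dagger B=UP+O(\eta),\tag{26}
$$

because $U$ is an isometry. On inputs in the range of $P$, the step channel thus has error $O(\sqrt\eta)$.

Extend the step channel arbitrarily to photon numbers that do not fit in its register. The exact state at the start of any step obeys $\|\rho-P\rho P\|_1\le2\sqrt p$, so the step error on that state is $O(\sqrt\eta+\sqrt p)$. Channels contract trace distance, so the total error is

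$$
O\big(R^2\tau\,(e^{-q/4}+\sqrt p)\big).\tag{27}
$$

For large enough $c_0$, the first term is below $\epsilon$. There are $100R^2\tau$ steps, and all ancillas are reused. This proves part (a) of the theorem.

### C. Model-specific postselection

The conservation check used by Rubin *et al.* [8] carries over to many excitations. Without drive or pumping, $U$ conserves the number of excitations in the system plus the number of recorded losses. The losses can be read from the lists and the oscillators $o_l$ before each reset. Equation (26) approximates the isometry itself, so the error bound still holds when these counts are retained. For an input with a definite excitation number at most $M$, a noiseless circuit fails the check with probability at most $\epsilon$.

## V. Optimality of the gate count

We prove part (b) by counting circuits, as is done for lattices in Ref. [2]. A related bound for more general qubit-boson Hamiltonians appears in Ref. [25]. Here we store $\Omega(\tau)$ bits in the controls of each emitter and use the cavity amplitude to select one of them.

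We need one fact from quantum signal processing [24]. For every real even polynomial $\mathcal P$ of degree at most $2n$ with $|\mathcal P|\le1$ on $[-1,1]$, there are phases $\varphi_k\in[-\pi,\pi]$ such that

$$
u(\vartheta)=e^{i\varphi_0\sigma^z}\prod_{k=1}^{2n}e^{-i\vartheta\sigma^x}e^{i\varphi_k\sigma^z}
\qquad\text{satisfies}\qquad
\tfrac12\mathrm{Tr}\,u(\vartheta)=\mathcal P(\cos\vartheta).\tag{28}
$$

Let $n=\lfloor\tau/30\rfloor$. For bits $b_l=b_{-l}$, indexed modulo $n$, choose

$$
\mathcal P(\cos\vartheta)=\sum_{l=0}^{n-1}b_l\left[\frac{\sin n(\vartheta-\pi l/n)}{n\sin(\vartheta-\pi l/n)}\right]^2.\tag{29}
$$

The right side is an even, $\pi$-periodic trigonometric polynomial of degree below $2n$, so it defines an even polynomial $\mathcal P$. The Fejér kernels in the sum are nonnegative and add to one. Hence $0\le\mathcal P\le1$ and $\mathcal P(\cos(\pi l/n))=b_l$. Each emitter has $\lfloor n/2\rfloor+1\ge\tau/60$ free bits.

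Set $\Delta_c$, $E$ and all dissipation rates to zero. Prepare the cavity in the coherent state $\alpha=\sqrt M\vartheta/4$, with $0\le\vartheta\le\pi/2$. In this classical field, four windows with $g_j=M^{-1/2}$ and $\Delta_j=0$ apply $e^{-i\vartheta\sigma^x}$. Seven windows with $g_j=0$ suffice for any phase rotation. Each emitter can therefore run its own sequence (28) within $22n+7\le\tau$ windows.

In the frame displaced by $\alpha$, the only term neglected is $a^\dagger S+aS^\dagger$. Its norm on the cavity vacuum is at most $N/\sqrt M$. By Duhamel's formula, it changes the final state by at most $N\tau/\sqrt M\le0.01$. Since $\alpha^2<0.16M$, truncating the input at $M/2$ photons costs only $e^{-\Omega(M)}$ and ensures $p=0$.

Start emitter $j$ in a Bell state with an external qubit, and take $\vartheta=\pi l/n$. The probability of finding the same Bell state at the end is $|\mathrm{Tr}\,u|^2/4=b_l$, within $0.03$. A circuit with error at most $1/5$ therefore determines every stored bit.

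A circuit with $\mathcal G$ gates can be approximated within $1/10$ by rounding each gate to precision $O(1/\mathcal G)$. There are only $(\mathcal G+M)^{O(\mathcal G)}$ rounded circuits, and they must cover at least $2^{N\tau/60}$ choices of bits. Hence some choice requires $\mathcal G=\Omega(N\tau/\log M)$. This proves part (b).

## VI. Discussion

The linear scaling of Q-MARINA survives, up to logarithms and a factor $\tau$, in the open Tavis-Cummings model with many excitations and inhomogeneous, dissipative emitters. Compared with the methods reviewed in Sec. I, the gate count falls by a factor of $N$ relative to direct block encoding. It falls by $\sqrt{N\tau/\epsilon}$ relative to the second-order commutator bound. The depth depends on $N$ only through logarithms at fixed $\tau$. The mean field is estimated afresh at every step, so the guarantee continues to hold after a single mean-field trajectory has ceased to describe the state.

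These gains are asymptotic. Our unoptimized parameters give $O(\tau L^{34})$ steps, and the circuits are far beyond the testbeds of Ref. [8]. For a few excitations, classical methods and Q-MARINA remain preferable. The lower bound uses time-dependent controls and a photon number large compared with $N$. It leaves open whether static systems, or systems with $M=N$, admit smaller circuits.

The most useful next step is to reduce the logarithmic overhead, much of which comes from tracking every monomial in five emitter parameters. It is also natural to ask whether mean-field subtraction within each cavity can be combined with lattice methods [3–5] to simulate coupled cavity arrays at nearly linear cost.

## VII. Data availability

No experiments or numerical simulations were performed for this work.

## Appendix A: Change of frame

For $D=\exp(\alpha a^\dagger-\alpha^*a)$ we have

$$
D^\dagger\dot D=\dot\alpha a^\dagger-\dot\alpha^*a+i\,\mathrm{Im}(\alpha^*\dot\alpha).
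$$

In the displaced frame, the Hamiltonian is $D^\dagger HD-iD^\dagger\dot D$. The cavity jump operator is $J+\beta$, with $J=\sqrt\kappa\,a$ and $\beta=\sqrt\kappa\,\alpha$.

The isometry (8) is the action on the vacuum of the solution of the quantum stochastic equation [21]

$$
d\mathcal U=\big[J\,d\mathcal B^\dagger-J^\dagger d\mathcal B-(iH+\tfrac12J^\dagger J)\,dt\big]\mathcal U,\qquad d\mathcal B\,d\mathcal B^\dagger=dt.
$$

We have suppressed the emitter channels, which are unaffected. The field displacement $D_{\rm rec}$ solves the same equation with $J$ replaced by $\beta$ and $H=0$. By the Itô rule, $D_{\rm rec}\,\mathcal U$ solves it with jump operator $J+\beta$ and Hamiltonian $H-\frac i2(\beta^*J-\beta J^\dagger)$.

We may therefore remove $\beta$ from the jump operator by extracting $D_{\rm rec}$ and adding $\frac{i\kappa}2(\alpha^*a-\alpha a^\dagger)$ to the Hamiltonian. By Eqs. (11) and (12), the term linear in $a^\dagger$ then has coefficient

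$$
S+E+\Delta_c\alpha-i\dot\alpha-\tfrac{i\kappa}2\alpha=(Y_3+\delta_2)-i(Y_4+\delta_1).
$$

This term and its adjoint sum to $V$. The other operator terms form $H_0$, and the scalar terms give

$$
\theta=\int_0^h\big[\Delta_c|\alpha|^2+2E\,\mathrm{Re}\,\alpha+\mathrm{Im}(\alpha^*\dot\alpha)\big]dt.
$$

This establishes Eqs. (13) and (14).

## Appendix B: Fluctuation bound

The operator in Eq. (15) factorizes as $Z=Z_c\otimes Z_e$. The cavity part contains the indices $k\le2$, and the emitter part contains the rest. For any real $c$, completing the square gives

$$
f(x)=\pi^{-1/4}e^{c^2/2}\,\mathbb E_\xi\big[e^{-ic\xi}e^{(i\xi-c)x}\big],\tag{B1}
$$

where $\xi$ is a standard normal variable. We apply this to each factor of $G_z^\dagger$, choosing $c_k$ to cancel the first-order growth caused by the $\lambda_i$.

*Emitters.* In this part, sums over $i$ are restricted to $k_i\ge3$. Let $U_j$ be the factor of $U_0$ for emitter $j$, and put $x_{kj}(t)=U_j(t,0)^\dagger x_{kj}U_j(t,0)$. Let $T(t)$ be the propagator of $A(\alpha(t))$. Its absolute row sums are at most $e^{CWh}\le2$. Variation of constants in Eqs. (10)–(12) gives

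$$
\begin{aligned}
x_{kj}(t)&=\sum_lT_{kl}(t)x_{lj}+b_{kj}(t)+O(1/M),\\
m_k(t)&=\sum_lT_{kl}(t)m_l+M^{-1/2}\sum_jb_{kj}(t)+O(1),
\end{aligned}\tag{B2}
$$

with the same real scalars $b_{kj}(t)$ in both lines. Choose

$$
c_l=\sum_i\mathrm{Re}\,\lambda_i\;T_{k_il}(t_i),\qquad\text{so that}\qquad\|c\|_1\le2\sum_i|\lambda_i|\le4.\tag{B3}
$$

For fixed $\xi$, the integrand of $Z_e$ is a scalar times $\bigotimes_jZ_j$. The scalar has modulus at most

$$
\exp\Big[c\cdot z-\sum_i\mathrm{Re}\,\lambda_i\,m_{k_i}(t_i)+C\Big].\tag{B4}
$$

Each $Z_j$ is a product of isometries $U_j$, unitaries $e^{i\xi_kx_{kj}/\sqrt M}$, and the factors $e^{\lambda_ix_{k_ij}/\sqrt M}$ and $e^{-c_kx_{kj}/\sqrt M}$. Expand the last two kinds of factor to first order. Since $\|x_{kj}\|\le1$ and $\|\lambda\|_1+\|c\|_1\le6$, the remainder is $O(1/M)$, uniformly in $n$ and $\xi$. The zeroth-order term is an isometry, so

$$
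Z_j^\dagger Z_j=1+\frac2{\sqrt M}\Big[\sum_i\mathrm{Re}\,\lambda_i\,u^\dagger x_{k_ij}(t_i)\,u-\sum_kc_k\,u_k^\dagger x_{kj}u_k\Big]+O(1/M).
$$

Here $u$ and $u_k$ are full and partial products of the unitaries $e^{i\xi_kx_{kj}/\sqrt M}$. Each is within $\|\xi\|_1/\sqrt M$ of the identity, so removing them costs $O(\|\xi\|_1/M)$. By Eqs. (B2) and (B3), the operator terms in the bracket then cancel, leaving

$$
Z_j^\dagger Z_j=1+\frac2{\sqrt M}\sum_i\mathrm{Re}\,\lambda_i\,b_{k_ij}(t_i)+O\Big(\frac{1+\|\xi\|_1}M\Big).
$$

Use $1+x\le e^x$ and multiply over the $N\le M$ emitters. The second line of Eq. (B2) gives

$$
\prod_j\|Z_j\|\le\exp\Big[\sum_i\mathrm{Re}\,\lambda_i\,m_{k_i}(t_i)-c\cdot m+C(1+\|\xi\|_1)\Big].
$$

Multiplying by Eq. (B4) cancels the trajectory terms. Since $\mathbb E\,e^{C\|\xi\|_1}\le(2e^{C^2/2})^K$, we obtain

$$
\|Z_e\|\le\exp\big[CK+c\cdot(z-m)\big].\tag{B5}
$$

*Cavity.* Move $D(\alpha(0))^\dagger$ to the right through the two Gaussians. This replaces $z$ by $z-m$ and does not change the norm. In the Heisenberg picture of the uncoupled cavity and its input field [21],

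$$
a(t)=e^{-(i\Delta_c+\kappa/2)t}a+\sqrt{1-e^{-\kappa t}}\;a_{{\rm in},t},
$$

where $a_{{\rm in},t}$ annihilates a normalized mode of the vacuum input. Each $Y_{1,2}(t)$ is thus a combination $\sum_{l\le2}T_{kl}(t)X_l$ plus an input quadrature. Now $T(t)$ is a damped rotation, with absolute row sums at most $\sqrt2$. Define $c_1,c_2$ by Eq. (B3), summing over $k_i\le2$.

All commutators among these quadratures are imaginary scalars of modulus at most $1/2$. For fixed $\xi$, the Baker-Campbell-Hausdorff formula therefore merges the exponentials exactly. This identity can be checked on coherent states and extends by the bound that follows. The resulting scalar factor has modulus at most

$$
\exp\big[c\cdot(z-m)+C(1+|\xi_1|+|\xi_2|)\big],
$$

since the term proportional to $\xi_1\xi_2$ is a phase.

By the choice of $c$, the merged exponent has purely imaginary coefficients on $X_1$ and $X_2$, so its cavity part is unitary. Its input-field part has coefficients of total size $O(1)$ and maps the vacuum to a vector of norm $O(1)$. Averaging over $\xi$ gives $\|Z_c\|\le\exp[C+c\cdot(z-m)]$.

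Finally, multiply this bound by Eq. (B5). The combined vector $c$ satisfies $\|c\|_1\le2\|\lambda\|_1$, which proves Eq. (15).
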